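\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsthm,mathtools,amssymb,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\chf}{\mathbf{1}}
\newcommand{\jp}[1]{\langle#1\rangle}
\newcommand{\td}[1]{\widetilde{#1}}

\begin{document}

\title[Nonlocal operators with attractive central potentials]{Absence of embedded eigenvalues for relativistic and fractional Schr\"odinger operators with attractive central potentials}
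\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlocal Schr\"odinger operator on $\bbR^d$
\begin{equation*}
H=\Psi(-\Delta)+V
\end{equation*}
for a class of kinetic energies containing $\sqrt{-\Delta+M^2}-M$ and $(-\Delta)^s$. If $V$ is radial, nondecreasing, and tends to zero, we show that $H$ has no positive eigenvalue and that its positive spectrum is purely absolutely continuous. The well may be arbitrarily deep, and neither regularity nor a rate of decay is required. The proof combines a virial identity for the radial primitive of an eigenfunction with a decay estimate obtained from a shifted Wronskian. For powers in an explicit range near one, we also exclude all non-threshold embedded eigenvalues of the fractional NLS linearized at its ground state.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

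Let $d\ge1$. This paper concerns the nonlocal Schr\"odinger operator
\begin{equation}\label{eq:H}
H=A+V,\qquad A\coloneqq\Psi(-\Delta),\qquad\text{on }L^2(\bbR^d).
\end{equation}
The symbol $\Psi$ is of one of the following two types.
\begin{itemize}
\item[(K1)] $\Psi$ is an unbounded complete Bernstein function,
\begin{equation}\label{eq:CBF}
\Psi(t)=b_0t+\int_{(0,\infty)}\frac{t}{t+m}\rho(dm),\qquad \int\frac{\rho(dm)}{1+m}<\infty,
\end{equation}
where $b_0\ge0$ and $\rho$ is a nonzero positive measure, and $\Psi(t)=O(t^\sigma)$ as $t\to0$ for some $\sigma\in(0,1]$. If $d=1$, we also require the support of $\rho$ to have an accumulation point in $(0,\infty)$.
\item[(K2)] $\Psi(t)=t^s$ with $1<s\le2$, and $d\ge2$.
\end{itemize}
In every dimension, (K1) contains the relativistic and fractional operators
\begin{equation*}
A=(-\Delta+M^2)^s-M^{2s},\qquad 0<s<1,\quad M\ge0,
\end{equation*}
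as well as $-\Delta+(-\Delta)^s$ and $\log(1-\Delta)$; see \cite{SSV}.

The potential describes an attractive central force, that is,
\begin{equation}\label{eq:monotone}
V(x)=-W(|x|),\qquad W:(0,\infty)\to[0,\infty)\text{ is nonincreasing},\qquad \lim_{r\to\infty}W(r)=0.
\end{equation}
A singularity at the origin is allowed. To define \eqref{eq:H} as a form sum, we assume that
\begin{equation}\label{eq:form bound}
\int_{\bbR^d}W|u|^2dx\le\alpha\|A^{1/2}u\|_{L^2}^2+C\|u\|_{L^2}^2\qquad\text{for some }\alpha<1.
\end{equation}
This is automatic for bounded $W$. Since $V$ tends to zero, $[0,\infty)$ lies in the essential spectrum of $H$, so every positive eigenvalue is embedded.

For $A=-\Delta$, Kato \cite{Kato} excluded positive eigenvalues when $V=o(|x|^{-1})$, and Weidmann \cite{Weidmann} proved absolute continuity of the positive spectrum for half-line potentials of bounded variation. In this setting it is enough to solve the equation near infinity and apply unique continuation. This strategy is not available for a nonlocal operator, because the region near the origin acts as a source at all distances.

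For nonlocal operators with short-range potentials, scattering theory is known away from a possible discrete set of positive eigenvalues \cite{BAN,ZHZ}, and their absence is a hypothesis in the dispersive estimates of Erdo\u{g}an--Goldberg--Green \cite{EGG}. The problem of excluding them was raised for $\sqrt{-\Delta}+V$ by Richard--Umeda \cite[Section~6]{RU}. Zilberberg--Cakoni--Vogelius \cite{ZCV} meet it in the scattering problem for the fractional Helmholtz equation, and record that it is open even for compactly supported potentials. Oscillating long-range potentials that do produce positive eigenvalues were constructed by L\H{o}rinczi--Sasaki \cite{LS} and Cuenin \cite{Cuenin}.

The available exclusion results rest on dilations or on smallness. They go back to Weder \cite{Weder} and Herbst \cite{Herbst}, and were developed in \cite{RU} and, for general symbols, by Ishida--L\H{o}rinczi--Sasaki \cite{ILS}. For $A=(-\Delta)^s$, the dilation criterion that allows an arbitrary coupling constant is $2sV+x\cdot\nabla V\le0$. It says that $r^{2s}W$ is nondecreasing, and therefore fails for every nonzero well that decays faster than $r^{-2s}$. To our knowledge, the problem was open already for a deep spherical square well or a deep Gaussian well.

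Our first theorem settles it for all attractive central potentials.

\begin{thm}\label{thm:scalar}
Let $\Psi$ satisfy {\rm(K1)} or {\rm(K2)}, and let $V$ satisfy \eqref{eq:monotone} and \eqref{eq:form bound}. Then $H$ has no eigenvalue in $(0,\infty)$, and its spectrum in $(0,\infty)$ is purely absolutely continuous.
\end{thm}

No symmetry is imposed on the eigenfunctions. The threshold cannot be included: for $d=1$, the function $u=x/(1+x^2)\in L^2$ solves $\sqrt{-\Delta}\,u=2u/(1+x^2)$. The examples in \cite{LS} show that monotonicity cannot simply be dropped. We make no claim about nonradial or nonmonotone short-range potentials.

The method also applies to systems. Let $0<s<1$ and $p>1$, with $p<\frac{d+2s}{d-2s}$ if $d>2s$. The fractional NLS
\begin{equation*}
i\partial_t\psi=(-\Delta)^s\psi-|\psi|^{p-1}\psi
\end{equation*}
has standing waves $e^{it}Q$, where
\begin{equation}\label{eq:Q}
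(-\Delta)^sQ+Q=Q^p,\qquad 0<Q\in H^s(\bbR^d).
\end{equation}
After a translation, every such $Q$ is continuous, radial, and decreasing, tends to zero, and belongs to $H^{2s}$; see \cite[Proposition~3.1]{FLS}. The linearized operator is
\begin{equation*}
L_Q\coloneqq\begin{pmatrix}0&L_-\\-L_+&0\end{pmatrix},\qquad
\begin{aligned}L_-&\coloneqq(-\Delta)^s+1-Q^{p-1},\\ L_+&\coloneqq(-\Delta)^s+1-pQ^{p-1},\end{aligned}
\end{equation*}
with domain $H^{2s}(\bbR^d;\bbC^2)$. Its essential spectrum consists of the points $i\omega$ with $\omega$ real and $|\omega|\ge1$. By Theorem~\ref{thm:scalar}, both $L_+$ and $L_-$ are purely absolutely continuous on $(1,\infty)$, for all $d,s,p$ as above.

In the local case $s=1$, embedded eigenvalues of $L_Q$ were excluded by Collot--Germain--Pacherie \cite{CGP} for $d=1$, by Li--Yang \cite{LY} for $d=p=3$, and, away from the thresholds, by Kim \cite{Kim} for all dimensions and all energy-subcritical powers. We do not know of an earlier result for $s<1$.

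\begin{thm}\label{thm:matrix}
Let $Q$ be as above, and put $W_0\coloneqq Q(0)^{p-1}$. If $i\omega$ is an eigenvalue of $L_Q$ with $\omega\in\bbR$ and $|\omega|>1$, then
\begin{equation}\label{eq:window}
\omega^2<(pW_0-1)(W_0-1).
\end{equation}
If $p^2\le1+\frac{s}{2d}$, there is no such eigenvalue.
\end{thm}

For larger $p$, we do not decide whether the bounded window \eqref{eq:window} contains an eigenvalue.

Section~\ref{sec:virial} excludes integrable eigenfunctions, and Section~\ref{sec:decay} shows that all eigenfunctions at positive energy are integrable. The two theorems are proved in Sections~\ref{sec:scalar} and~\ref{sec:matrix}.

\subsection{Notation}
Radial functions are identified with functions of $r=|x|$, and a prime denotes $\partial_r$. The ball of radius $R$ about the origin is $B_R$, and $\jp{x}\coloneqq(1+|x|^2)^{1/2}$. The relations $X\lesssim Y$ and $X=O(Y)$ both mean $|X|\le CY$. On $\bbC^n$ we use the real inner product $v\cdot w\coloneqq\operatorname{Re}\sum_jv_j\overline{w_j}$. For $u\in L^1+L^2$, we denote by $Au$ the tempered distribution with Fourier transform $\Psi(|\xi|^2)\widehat u$, in whichever dimension $u$ is defined.

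\section{Radial primitives and a virial identity}\label{sec:virial}

We begin by removing the angular variable. Let $Y$ be a homogeneous harmonic polynomial of degree $\ell$ on $\bbR^d$; for $d=1$ this means $Y=1$ or $Y=x$. Put
\begin{equation*}
D\coloneqq d+2\ell.
\end{equation*}
Up to a constant factor, $u(r)\mapsto Y(x)u(|x|)$ is an isometry from $L^2_\rad(\bbR^D)$ into $L^2(\bbR^d)$. Bochner's identity for the unitary Fourier transforms \cite[Chapter~IV, Theorem~3.10]{SW} states that
\begin{equation*}
\calF_d(Yu)=(-i)^\ell Y\calF_Du.
\end{equation*}
Hence this isometry preserves the quadratic forms of both $A$ and $W$. It follows that $H$ is an orthogonal sum of copies of the form sums
\begin{equation*}
H_D\coloneqq A-W\quad\text{on }L^2_\rad(\bbR^D),
\end{equation*}
and that \eqref{eq:form bound} holds for radial functions on $\bbR^D$. In particular, $W\in L^1_\loc(\bbR^D)$. If $u$ is in the domain of $H_D$, then $W^{1/2}u\in L^2$, so $Wu\in L^1_\loc$ and $H_Du=Au-Wu$ in $\calS'(\bbR^D)$. Observe that $D=1$ occurs only when $d=1$.

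To treat both theorems at once, we study radial solutions $u:\bbR^D\to\bbC^n$ of
\begin{equation}\label{eq:system}
(A-\Lambda)u=W\sfP u,
\end{equation}
where $W$ satisfies \eqref{eq:monotone}, $\lambda>0$, and one of the following holds:
\begin{equation}\label{eq:cases}
\begin{aligned}
&n=1,&&\Lambda=\lambda,&&\sfP=1;\\
&n=2,&&\Lambda=\operatorname{diag}(\lambda,-\lambda-2),&&\sfP\text{ is a constant real symmetric matrix, }\sfP>0.
\end{aligned}
\end{equation}
The case $n=2$ is considered only under (K1).

Our multiplier is the radial primitive of $u$. For real radial $f,g\in L^1(\bbR^D)$, define
\begin{equation*}
\calI f(r)\coloneqq\int_0^rf(t)t^{D-1}dt,\qquad
\calB(f,g)\coloneqq\int_0^\infty(\calI f)g\,r^{D-1}dr.
\end{equation*}
The form $\calB$ is continuous on $L^1\times L^1$, and
\begin{equation}\label{eq:symmetrization}
\calB(f,g)+\calB(g,f)=\calI f(\infty)\,\calI g(\infty).
\end{equation}
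The advantage of this multiplier over the generator of dilations is that every ball contributes a square: $\calB(u,\chf_{B_t}u)=\frac12\calI u(t)^2$. Thus a monotone well has a definite sign, whatever its depth.

There are related devices for local operators. When $A=-\Delta$ and $n=1$, the identity below is akin to the classical monotonicity of the Sonin function $r^{2D-2}(u^2+(u')^2/(\lambda+W))$. For the linearized NLS, Kim \cite{Kim} derives virial identities for the fluid velocity, which is a weighted radial primitive of the density perturbation. For fractional Dirichlet problems on bounded radial domains, integral identities are studied in \cite{Dirichlet}. What we need here is the sign of the nonlocal kinetic term on the whole space.

\begin{lem}\label{lem:kinetic}
Let $u$ be real and radial, with $u,Au\in L^1(\bbR^D)$. Then $\calB(Au,u)\ge0$, and equality holds only if $u=0$.
\end{lem}

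\begin{proof}
For radial $\zeta\in C_c^\infty(\bbR^D)$, we have $\calI(\Delta\zeta)=r^{D-1}\zeta'$. Therefore
\begin{equation}\label{eq:laplacian}
\calB(-\Delta\zeta,\zeta)=-\int_0^\infty r^{2D-2}\zeta\zeta'dr=\calE(\zeta)\coloneqq
\begin{cases}
(D-1)\int_0^\infty\zeta^2r^{2D-3}dr,&D\ge2,\\
\frac12\zeta(0)^2,&D=1.
\end{cases}
\end{equation}
The functional $\calE$ is lower semicontinuous on $L^1$ if $D\ge2$, and continuous on $W^{1,1}$ if $D=1$. By density, $\calB(-\Delta\zeta,\zeta)\ge\calE(\zeta)$ for all radial $\zeta\in W^{2,1}$. Moreover, $\calB(\Delta\zeta,\Delta\zeta)=0$ by \eqref{eq:symmetrization}.

Let $G_m$ be the kernel of $(m-\Delta)^{-1}$, and set $\zeta_m\coloneqq G_m*u$, so that $u=m\zeta_m-\Delta\zeta_m$.

\textbf{Step 1.} Assume (K1), and suppose for the moment that $u\in W^{4,1}$. Since $\|\Delta\zeta_m\|_{L^1}\le\min(2\|u\|_{L^1},m^{-1}\|\Delta u\|_{L^1})$, the representation
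\begin{equation}\label{eq:A integral}
Au=-b_0\Delta u-\int\Delta\zeta_m\,\rho(dm)
\end{equation}
converges in $L^1$. We have $\calB(-\Delta\zeta_m,u)=m\calB(-\Delta\zeta_m,\zeta_m)$, and hence
\begin{equation}\label{eq:kinetic lower}
\calB(Au,u)\ge\int m\,\calE(\zeta_m)\rho(dm).
\end{equation}
For general $u$, let $u_j$ be its convolutions with a radial approximate identity in $C_c^\infty$. Then $u_j\to u$ and $Au_j\to Au$ in $L^1$, while $G_m*u_j\to\zeta_m$ in $W^{1,1}$. Fatou's lemma extends \eqref{eq:kinetic lower} to $u$.

If $\calB(Au,u)=0$, then $\calE(\zeta_m)=0$ for $\rho$-almost every $m$. For $D\ge2$ this gives $\zeta_m=0$ for some $m$, and so $u=0$. For $D=1$ it gives
\begin{equation*}
\sqrt m\,\zeta_m(0)=\int_0^\infty e^{-\sqrt mr}u(r)dr=0
\end{equation*}
on the support of $\rho$, by continuity in $m$. The zeros of the Laplace transform of $u$ then accumulate in $(0,\infty)$, and again $u=0$.

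\textbf{Step 2.} Assume (K2), so that $D\ge2$. For radial $\zeta\in C_c^\infty$, put $v=r^{D-2}\zeta$, so that $r^{D-1}\zeta'=rv'-(D-2)v$. Since $\int_0^\infty r^{2D-2}\zeta'\Delta\zeta\,dr=0$, integration by parts yields
\begin{equation}\label{eq:bilaplacian}
\begin{aligned}
\calB(\Delta^2\zeta,\zeta)&=\int_0^\infty r^{2D-2}\zeta(\Delta\zeta)'dr
=-2(D-1)\int_0^\infty v\,(r^{D-1}\zeta')'dr\\
&=2(D-1)\int_0^\infty r\,|(r^{D-2}\zeta)'|^2dr.
\end{aligned}
\end{equation}
Here we used $(D-2)v(0)^2=0$. The last expression is lower semicontinuous on $L^1$. For $s=2$, approximation shows that $\calB(Au,u)$ is bounded below by this expression with $\zeta=u$. It vanishes only for $u=Cr^{2-D}$, and $u\in L^1$ forces $C=0$.

For $1<s<2$, let $\rho$ be the measure representing $t^{s-1}$ in \eqref{eq:CBF}. If $u\in W^{4,1}$, then $Au=\int\Delta^2\zeta_m\,\rho(dm)$ in $L^1$. By \eqref{eq:laplacian} and \eqref{eq:bilaplacian},
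\begin{equation*}
\calB(\Delta^2\zeta_m,u)=m\calB(\Delta^2\zeta_m,\zeta_m)+\calB(-\Delta(\Delta\zeta_m),\Delta\zeta_m)\ge\calE(\Delta\zeta_m).
\end{equation*}
The same approximation as in Step~1 gives $\calB(Au,u)\ge\int\calE(\Delta\zeta_m)\rho(dm)$ for general $u$. If this integral vanishes, then $\Delta\zeta_m=0$ for some $m$. Since $\zeta_m\in L^1$, we get $u=0$.
\end{proof}

For $\tau>0$, let $r_\tau\coloneqq\sup\{r:W(r)>\tau\}$, with $r_\tau=0$ if the set is empty. Then $W=\int_0^\infty\chf_{B_{r_\tau}}d\tau$ almost everywhere.

\begin{lem}\label{lem:virial}
Let $u$ be a real radial solution of \eqref{eq:system} with $u,Wu\in L^1(\bbR^D)$, and let $w\coloneqq\calI u$. Then
\begin{gather}
\Lambda w(\infty)+\int_0^\infty\sfP w(r_\tau)d\tau=0,\label{eq:balance}\\
2\sum_{j=1}^n\calB(Au_j,u_j)+\int_0^\infty w(r_\tau)\cdot\sfP w(r_\tau)d\tau+w(\infty)\cdot\Lambda w(\infty)=0.\label{eq:virial}
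\end{gather}
In particular, $u=0$ if $n=1$.
\end{lem}

\begin{proof}
By \eqref{eq:system}, we have
\begin{equation}\label{eq:layer}
Au=\Lambda u+\int_0^\infty\chf_{B_{r_\tau}}\sfP u\,d\tau\quad\text{in }L^1.
\end{equation}
Since $\Psi(0)=0$, the integral of $Au$ vanishes, which is \eqref{eq:balance}. It also gives $\calB(u_j,Au_j)=-\calB(Au_j,u_j)$ by \eqref{eq:symmetrization}. We take the inner product of \eqref{eq:layer} with the bounded function $w$ and integrate against $r^{D-1}dr$. As $r^{D-1}u=w'$ and the matrices are symmetric, the result is \eqref{eq:virial}. For $n=1$, all three terms are nonnegative, and Lemma~\ref{lem:kinetic} gives $u=0$.
\end{proof}

\section{Decay at positive energy}\label{sec:decay}

Lemma~\ref{lem:virial} requires integrability in $\bbR^D$, whereas an eigenfunction is only known to be in $L^2$. To close this gap, we split the free resolvent into one Helmholtz resolvent and a superposition of Yukawa resolvents. Such splittings are well known; see \cite{Kwasnicki,HYZ}. We include the argument because we need a moment bound.

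\begin{lem}\label{lem:splitting}
Let $\lambda>0$, and define $k>0$ and $c_\lambda$ by $\Psi(k^2)=\lambda$ and $c_\lambda=1/\Psi'(k^2)$. There are $\delta\in(0,1)$, depending only on $\Psi$, and a real measure $\mu_\lambda$ on $(0,\infty)$ such that
\begin{equation}\label{eq:splitting}
\frac1{\Psi(t)-\lambda}=\frac{c_\lambda}{t-k^2}+\int\frac{\mu_\lambda(dm)}{t+m}\qquad(t>0,\ t\ne k^2)
\end{equation}
and, locally uniformly in $\lambda$,
\begin{equation}\label{eq:moment}
\int(1+m^{-\delta})\frac{|\mu_\lambda|(dm)}m\lesssim1.
\end{equation}
Under {\rm(K1)}, the same holds for $\lambda<0$ with the pole term omitted.
\end{lem}

\begin{proof}
Assume (K1). The function $1/(\lambda-\Psi)$ maps the upper half-plane into itself and tends to zero as $t\to+\infty$. It is real and analytic on $(0,\infty)$, except for a simple pole at $k^2$ when $\lambda>0$. Its Nevanlinna representation therefore has the form \eqref{eq:splitting}, with a positive measure $\mu_\lambda$ on $[0,\infty)$.

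Let $S(t)$ denote the integral in \eqref{eq:splitting}. That identity shows that $S(0+)$ is finite. Thus $\mu_\lambda$ has no atom at zero, and $\int m^{-1}\mu_\lambda(dm)=S(0+)$. It also shows that, for small $t$,
\begin{equation*}
\frac12\int_{(0,t]}\frac{\mu_\lambda(dm)}m\le\int\frac{t\,\mu_\lambda(dm)}{m(t+m)}=S(0+)-S(t)\lesssim t^\sigma.
\end{equation*}
These bounds are locally uniform in $\lambda\ne0$. A dyadic summation gives \eqref{eq:moment} with $\delta=\sigma/2$.

Assume (K2). For $1<s<2$, the only zero of $t^s-\lambda$ in $\bbC\setminus(-\infty,0]$ is $k^2$. Cauchy's formula on a keyhole contour gives \eqref{eq:splitting} with
\begin{equation*}
\mu_\lambda(dm)=\frac{\sin\pi s}\pi\frac{m^s\,dm}{|m^se^{i\pi s}-\lambda|^2}.
\end{equation*}
For $s=2$, the measure $\mu_\lambda$ is a point mass of weight $-1/(2k^2)$ at $k^2$. In both cases we may take $\delta=1/2$.
\end{proof}

The next estimate includes a small imaginary part in the energy, which will be used for absolute continuity. Set $\gamma\coloneqq(D-1)/2$.

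\begin{prop}\label{prop:decay}
Assume \eqref{eq:monotone} and \eqref{eq:cases}, and let $I\subset(0,\infty)$ be compact. There exist $R_0\ge4$ and $\eta_0>0$ with the following property. Let $R\ge R_0$, $\lambda\in I$, and $0\le\eta\le\eta_0$. Suppose that $u\in L^2_\rad(\bbR^D;\bbC^n)$ and
\begin{equation}\label{eq:exterior}
f\coloneqq(A-\Lambda)u\in L^1_\loc,\qquad f=(W\sfP+i\eta)u\quad\text{for }r>R-2.
\end{equation}
Then, for almost every $r\ge R$,
\begin{equation}\label{eq:decay}
|u(r)|\le C_R\big(\|f\|_{L^1(B_R)}\,r^{-D-\delta}+\eta^{1/2}\|u\|_{L^2}\,r^{-\gamma}\big),
\end{equation}
where $C_R$ does not depend on $u$, $\lambda$, or $\eta$.
\end{prop}

The proof uses the Wronskian of a function with its own translate. This is a finite-difference version of the radial Hamiltonian of Cabr\'e--Sire \cite{CS} and Frank--Lenzmann--Silvestre \cite{FLS}. We keep the shift fixed at a quarter of a wavelength, so that neither $u$ nor $W$ is ever differentiated.

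\begin{proof}
Fix $\theta>0$, and put
\begin{gather*}
\chi(x)\coloneqq\jp x^{-D-\delta}+\theta\jp x^{-\gamma},\qquad \Omega(r)\coloneqq r^{\gamma-D-\delta}+\theta,\\
\kappa_m\coloneqq1+m^{-\delta/2},\qquad \eps\coloneqq\|\sfP\|W(R-2)+\eta_0+R^{-1}.
\end{gather*}
The function $\Omega$ is decreasing and is comparable to $r^\gamma\chi$ for $r\ge1$. Implicit constants in this proof are independent of $u,\lambda,\eta,\theta,R$. By the choice of $R_0$ and $\eta_0$, we may take $\eps$ as small as we wish. We write $\td y\coloneqq r^\gamma y$, so that $r^\gamma\Delta y=\td y''-a_Dr^{-2}\td y$ with $a_D\coloneqq\gamma(\gamma-1)$.

\textbf{Step 1.} We collect bounds for the Yukawa kernels. Let
\begin{equation*}
\Gamma_m\coloneqq mG_m+\sqrt m\,|\nabla G_m|=m^{D/2}\Gamma_1(\sqrt m\,\cdot).
\end{equation*}
In terms of modified Bessel functions, $\Gamma_1$ is a multiple of $r^{1-D/2}(K_{D/2-1}+K_{D/2})$. It is radially decreasing, integrable, and exponentially decaying. Consequently,
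\begin{equation}\label{eq:Gamma}
\|\Gamma_m\|_{L^1}\lesssim1,\qquad\Gamma_m(x)\lesssim|x|^{-D},\qquad\Gamma_m(x)\lesssim m^{-\delta/2}|x|^{-D-\delta}.
\end{equation}
These imply
\begin{equation}\label{eq:weight}
\Gamma_m*\chi\lesssim\kappa_m\chi.
\end{equation}
Indeed, in $\int\Gamma_m(x-y)\chi(y)dy$, the first bound in \eqref{eq:Gamma} handles the case $|x|\le1$ and the region $|y|\ge|x|/2$. In the remaining region we use the second bound for $\jp y^{-\gamma}$, noting that $\gamma<D$, and the third bound for $\jp y^{-D-\delta}$.

The Hardy--Littlewood maximal function of $f\chf_{B_R}$ is radial. By the weak $(1,1)$ inequality, there is $R_*\in(R-2,R-1)$ such that it is $O(\|f\|_{L^1(B_R)})$ on the sphere $|x|=R_*$. Let $f_{\rm in}\coloneqq f\chf_{B_{R_*}}$. Projection onto a closed ball does not increase distances, so for $|x|\ge R_*$,
\begin{equation*}
(\Gamma_m*|f_{\rm in}|)(x)\le(\Gamma_m*|f_{\rm in}|)(R_*x/|x|)\lesssim\|f\|_{L^1(B_R)}.
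\end{equation*}
We use this for $|x|\le2R$, and the last bound in \eqref{eq:Gamma} for $|x|>2R$. With $F\coloneqq C_R'\|f\|_{L^1(B_R)}$ and $C_R'$ sufficiently large, we obtain
\begin{equation}\label{eq:inner}
\Gamma_m*|f_{\rm in}|\le\kappa_mF\jp x^{-D-\delta}\qquad(|x|\ge R_*).
\end{equation}

\textbf{Step 2.} We isolate the oscillating part of $u$. Let $\mu_j$ be the measure in Lemma~\ref{lem:splitting} associated with the $j$th diagonal entry of $\Lambda$. Define
\begin{equation*}
z_{m,j}\coloneqq G_m*f_j,\qquad z\coloneqq u_1-\int z_{m,1}\,\mu_1(dm).
\end{equation*}
Since $f\in L^1+L^2$ and $\|G_m\|_{L^1}=1/m$, the integrals $\int z_{m,j}\mu_j(dm)$ converge in $L^1+L^2$. Taking Fourier transforms and using \eqref{eq:splitting}, we find
\begin{equation}\label{eq:channels}
u=ze_1+\sum_{j=1}^ne_j\int z_{m,j}\,\mu_j(dm),\qquad(-\Delta-k^2)z=c_\lambda f_1,
\end{equation}
where $e_j$ is the standard basis. The functions $\td z$ and $\td z_{m,j}$ belong to $W^{2,1}_\loc(0,\infty)$, because they solve radial ODEs with locally integrable right-hand sides.

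Put $\Sigma\coloneqq\sum_j\int m^{-1}\Gamma_m|\mu_j|(dm)$. By \eqref{eq:moment}, \eqref{eq:weight}, and \eqref{eq:inner}, we have $\|\Sigma\|_{L^1}\lesssim1$, $\Sigma*\chi\lesssim\chi$, and
\begin{equation}\label{eq:u minus z}
|u-ze_1|\le CF\jp x^{-D-\delta}+\eps\,\Sigma*(|u|\chf_{r\ge R_*})\qquad(r\ge R_*).
\end{equation}
Thus $\td z\in L^2(R_*,\infty)$, and \eqref{eq:channels} gives $\td z''\in L^2(R_*,\infty)$. It follows that $\td z,\td z'\to0$ at infinity. Since $\Omega\ge\theta$,
\begin{equation*}
N\coloneqq\sup_{r\ge R_*}\frac{|\td z(r)|+|\td z'(r)|}{\Omega(r)}<\infty.
\end{equation*}
By \eqref{eq:u minus z}, the function $v=|u|\chf_{r\ge R_*}$ satisfies $v\le C(N+F)\chi+\eps\Sigma*v$. We iterate this inequality. For small $\eps$, the remainder $(\eps\Sigma*)^jv$ tends to zero in $L^2$, and the other terms form a convergent geometric series. Hence, with $E\coloneqq\eps N+F$,
\begin{equation}\label{eq:u bound}
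|\td u|\lesssim(N+F)\Omega,\qquad|\td f|\lesssim E\Omega\qquad(r\ge R_*).
\end{equation}
Using \eqref{eq:weight} and \eqref{eq:inner} once more, we get
\begin{equation}\label{eq:zm bound}
m|\td z_{m,j}|+\sqrt m\,r^\gamma|z_{m,j}'|\lesssim\kappa_mE\Omega\qquad(r\ge R_*).
\end{equation}
It remains to bound $N$.

\textbf{Step 3.} We introduce the shifted Wronskian and estimate the Yukawa components. Let $h\coloneqq\pi/(2k)$ and $y^h(r)\coloneqq y(r+h)$, and define
\begin{equation*}
J[y]\coloneqq y'\cdot y^h-y\cdot(y^h)',\qquad[\phi,y]\coloneqq\phi\cdot y^h-\phi^h\cdot y.
\end{equation*}
If $-y''+(m+a_Dr^{-2})y=\phi$ for some real $m$, then
\begin{equation}\label{eq:wronskian}
J[y]'=a_D\big(r^{-2}-(r+h)^{-2}\big)\,y\cdot y^h-[\phi,y].
\end{equation}
Take $m>0$, $y=\td z_{m,j}$, and $\phi=\td f_j$. We claim that, for $R_*\le r_1<r_2<\infty$,
\begin{equation}\label{eq:closed}
\Big|\int_{r_1}^{r_2}[\phi,y]dr\Big|\lesssim\frac{K^2}m,\qquad K\coloneqq\kappa_mE\Omega(r_1).
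\end{equation}
On $[r_1,\infty)$, \eqref{eq:u bound} and \eqref{eq:zm bound} give
\begin{equation}\label{eq:y bounds}
|\phi|\lesssim\frac K{\kappa_m},\qquad|y|\lesssim\frac Km,\qquad|y'|\lesssim\frac K{\sqrt m}+\frac K{mr}.
\end{equation}
After splitting the integral at $m^{-1/2}$, we have two cases to consider.

If $r_1\ge m^{-1/2}$, then $|y'|\lesssim K/\sqrt m$, and the equation gives $|y''|\lesssim K$. Therefore
\begin{equation*}
|J[y]|=|y'\cdot(y^h-y)-y\cdot(y^h-y)'|\lesssim\frac{K^2}m,\qquad
\int_{r_1}^\infty\frac{|y||y^h|}{r^3}dr\lesssim\frac{K^2}{m^2r_1^2}\le\frac{K^2}m.
\end{equation*}
Integrating \eqref{eq:wronskian} proves \eqref{eq:closed} in this case.

If $r_2\le m^{-1/2}$, then $m<1$, and we write instead
\begin{equation*}
[\phi,y]=(\phi+\phi^h)\cdot(y^h-y)+\phi\cdot y-(\phi\cdot y)^h.
\end{equation*}
The last two terms telescope to integrals over intervals of length $h$, which are $O(K^2/m)$. By \eqref{eq:y bounds}, $|y^h-y|\lesssim K/(mr)$ on $[r_1,r_2]$. The first term thus contributes at most a constant times $K^2m^{-1}\kappa_m^{-1}\log(1/m)\lesssim K^2/m$. This completes the proof of \eqref{eq:closed}.

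\textbf{Step 4.} We estimate the oscillating component. By \eqref{eq:exterior},
\begin{equation*}
[\td f,\td u]=(W-W^h)\,\sfP\td u\cdot\td u^h+2\eta\,(i\td u)\cdot\td u^h\qquad(r\ge R_*).
\end{equation*}
Monotonicity gives $\int_{r_1}^\infty|W-W^h|dr\le hW(r_1)\lesssim\eps$. Writing $T\coloneqq\eta^{1/2}\|u\|_{L^2}$ and using \eqref{eq:u bound}, we obtain
\begin{equation*}
\int_{r_1}^\infty|[\td f,\td u]|dr\lesssim\eps(N+F)^2\Omega(r_1)^2+T^2.
\end{equation*}
On the other hand, \eqref{eq:channels} gives
\begin{equation*}
[\td f_1,\td z]=[\td f,\td u]-\sum_j\int[\td f_j,\td z_{m,j}]\,\mu_j(dm).
\end{equation*}
Fubini's theorem applies on $[r_1,r_2]$ by \eqref{eq:u bound} and \eqref{eq:zm bound}. Since $\int\kappa_m^2m^{-1}|\mu_j|(dm)\lesssim1$, we deduce from \eqref{eq:closed} that
\begin{equation*}
\Big|\int_{r_1}^{r_2}[\td f_1,\td z]dr\Big|\lesssim(\eps N^2+F^2)\Omega(r_1)^2+T^2.
\end{equation*}
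Now integrate \eqref{eq:wronskian} with $y=\td z$, $m=-k^2$, and $\phi=c_\lambda\td f_1$, and let $r_2\to\infty$. We have $J[\td z](r_2)\to0$, and the term containing $a_D$ contributes $O(R^{-2}N^2\Omega(r_1)^2)$. Thus
\begin{equation}\label{eq:J upper}
|J[\td z]|\lesssim(\eps N^2+F^2)\Omega^2+T^2\qquad(r\ge R_*).
\end{equation}

The equation for $z$ also gives $\td z''+k^2\td z=O(E\Omega)$. Because $kh=\pi/2$, Duhamel's formula on $[r,r+h]$ yields
\begin{equation*}
\td z^h=k^{-1}\td z'+O(E\Omega),\qquad(\td z^h)'=-k\td z+O(E\Omega),
\end{equation*}
and so
\begin{equation}\label{eq:J lower}
J[\td z]=k^{-1}|\td z'|^2+k|\td z|^2+O(NE\Omega^2).
\end{equation}
We compare \eqref{eq:J upper} with \eqref{eq:J lower}, divide by $\Omega^2\ge\theta^2$, and take the supremum. This gives
\begin{equation*}
N^2\lesssim\eps N^2+NF+F^2+\theta^{-2}T^2.
\end{equation*}
As $N$ is finite and $\eps$ is small, $N\lesssim F+T/\theta$. By \eqref{eq:u bound},
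\begin{equation*}
|u(r)|\lesssim(F+T/\theta)(r^{-D-\delta}+\theta r^{-\gamma})\qquad(r\ge R).
\end{equation*}
Finally, take $\theta=(T+1/j)/(F+1/j)$ and let $j\to\infty$ to obtain \eqref{eq:decay}.
\end{proof}

\begin{rem}
This proof uses monotonicity only through the small total variation of $W$ near infinity. Monotonicity on the whole half-line is needed only in Lemma~\ref{lem:virial}, which takes over the role of unique continuation.
\end{rem}

\section{Exclusion of positive singular spectrum}\label{sec:scalar}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
By Section~\ref{sec:virial}, it is enough to treat each operator $H_D$.

\textbf{Step 1.} Suppose that $H_Du=\lambda u$ with $\lambda>0$. Proposition~\ref{prop:decay} with $\eta=0$ gives $u=O(r^{-D-\delta})$ at infinity. Since $u$ and $Wu$ are locally integrable, both belong to $L^1(\bbR^D)$. Lemma~\ref{lem:virial}, applied to the real and imaginary parts, shows that $u=0$.

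\textbf{Step 2.} For absolute continuity we follow the compactness scheme of the limiting absorption principle \cite{Eidus,Agmon}. Fix a compact interval $I\subset(0,\infty)$ and a compactly supported $g\in L^2_\rad(\bbR^D)$. Choose $R\ge R_0$ such that $g$ is supported in $B_{R-2}$, and set
\begin{equation*}
\|u\|_*\coloneqq\|u\|_{L^2(B_R)}+\|u\|_{L^\infty(r\ge R)}.
\end{equation*}
We claim that
\begin{equation}\label{eq:LAP}
\sup_{\lambda\in I,\ 0<\eta\le\eta_0}\|(H_D-\lambda-i\eta)^{-1}g\|_*<\infty.
\end{equation}
Each of these norms is finite by Proposition~\ref{prop:decay}. If \eqref{eq:LAP} fails, normalization produces $\lambda_j\to\lambda\in I$, $\eta_j\in(0,\eta_0]$, and multiples $g_j$ of $g$ such that
\begin{equation*}
(H_D-\lambda_j-i\eta_j)u_j=g_j,\qquad\|u_j\|_*=1,\qquad\|g_j\|_{L^2}\to0.
\end{equation*}
Pairing with $u_j$ and taking imaginary parts, we find
\begin{equation}\label{eq:absorption}
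\eta_j\|u_j\|_{L^2}^2\le\|g_j\|_{L^2}\|u_j\|_{L^2(B_R)}\to0.
\end{equation}

We first show that $(u_j)$ is precompact in $L^2_\loc$. Put $W_1\coloneqq W\chf_{B_1}$. By \eqref{eq:form bound}, there is $\nu>0$ such that $A-W_1+\nu\ge c(A+1)$ as forms on radial functions, with $c>0$. The operator $(A+\nu)^{-1}$ is convolution with an $L^1$ function. Under (K1), this follows from Lemma~\ref{lem:splitting} at the energy $-\nu$. Under (K2), it follows by integrating $e^{-\nu t}e^{-tA}$, because the kernel of $e^{-tA}$ has a finite $L^1$ norm independent of $t$. Define
\begin{equation*}
\Phi_j\coloneqq(\nu+\lambda_j+i\eta_j+W-W_1)u_j+g_j,\qquad v_j\coloneqq(A+\nu)^{-1}(\Phi_j\chf_{r\ge R}).
\end{equation*}
The functions $\Phi_j\in L^2$ are bounded in $\|\cdot\|_*$. Hence the $v_j$ lie in the domain of $A$, are uniformly bounded, and are equicontinuous. In the form sense,
\begin{equation*}
(A-W_1+\nu)(u_j-v_j)=\Phi_j\chf_{B_R}+W_1v_j.
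\end{equation*}
Since $W_1\in L^1$, the functions $W_1^{1/2}v_j$ are bounded in $L^2$. Testing with $u_j-v_j$ and using \eqref{eq:form bound} shows that $(A+1)^{1/2}(u_j-v_j)$ is bounded in $L^2$. As $\Psi(t)\to\infty$, this makes $(u_j-v_j)$ precompact in $L^2_\loc$.

Along a subsequence, we therefore have $u_j\to u$ in $L^2_\loc$, with $W^{1/2}u_j$ bounded in $L^2(B_R)$. In particular, $\int_{B_t}W|u_j|\lesssim(\int_{B_t}W)^{1/2}\to0$ as $t\to0$, uniformly in $j$. Thus $Wu_j\to Wu$ in $L^1_\loc$. By \eqref{eq:absorption}, $\eta_ju_j\to0$ in $L^2$, and hence
\begin{equation}\label{eq:f limit}
f_j\coloneqq(A-\lambda_j)u_j=(W+i\eta_j)u_j+g_j\to Wu\quad\text{in }L^1_\loc.
\end{equation}

Now \eqref{eq:decay} and \eqref{eq:absorption} give $u=O(r^{-D-\delta})$ for $r\ge R$, so $u,Wu\in L^1$. For $\varphi\in\calS$, we have $A\varphi\in L^1\cap L^2$ by \eqref{eq:A integral} and its counterpart under (K2). Since the $u_j$ are uniformly bounded for $r\ge R$, we may test \eqref{eq:f limit} with $\varphi$ and pass to the limit. This yields $(A-\lambda)u=Wu$, and Lemma~\ref{lem:virial} gives $u=0$.

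It follows that $u_j\to0$ in $L^2(B_R)$ and $f_j\to0$ in $L^1(B_R)$. By \eqref{eq:decay} and \eqref{eq:absorption}, $\|u_j\|_*\to0$. This contradicts the normalization and proves \eqref{eq:LAP}.

By \eqref{eq:LAP}, $\jp{g,(H_D-\lambda-i\eta)^{-1}g}$ is bounded for $\lambda\in I$ and $0<\eta\le\eta_0$. Stone's formula shows that the spectral measure of $g$ has a bounded density in the interior of $I$. Since such $g$ are dense and $I$ is arbitrary, $H_D$ is purely absolutely continuous on $(0,\infty)$.
\end{proof}

\section{Exclusion for the fractional NLS}\label{sec:matrix}

In this section, $A=(-\Delta)^s$ with $0<s<1$, and $W=Q^{p-1}$, so that $W(0)=W_0$. The last term of \eqref{eq:virial} now has one negative direction. We remove it by means of \eqref{eq:balance}.

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
\textbf{Step 1.} We prove \eqref{eq:window}. Write an eigenfunction as $(a,ib)$, so that $L_+a=\omega b$ and $L_-b=\omega a$. Changing the sign of $b$ if necessary, we take $\omega>1$. Then $u\coloneqq(a+b,a-b)$ solves \eqref{eq:system} with $n=2$ and
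\begin{equation*}
\lambda=\omega-1,\qquad\Lambda=\begin{pmatrix}\omega-1&0\\0&-\omega-1\end{pmatrix},\qquad
\sfP=\frac12\begin{pmatrix}p+1&p-1\\p-1&p+1\end{pmatrix}>0.
\end{equation*}
Passing to a harmonic component, and then to its real or imaginary part, we obtain a nonzero real solution $u\in L^2_\rad(\bbR^D;\bbR^2)$. By Proposition~\ref{prop:decay}, $u\in L^1$. Since $W$ is bounded, Lemma~\ref{lem:virial} applies.

For $\tau\ge W_0$ we have $w(r_\tau)=0$. Expanding the squares and using \eqref{eq:balance} and \eqref{eq:virial}, we find for every $\xi\in\bbR^2$ that
\begin{equation}\label{eq:shifted}
\begin{aligned}
2\sum_{j=1}^2\calB(Au_j,u_j)&+\int_0^{W_0}(w(r_\tau)-\xi)\cdot\sfP(w(r_\tau)-\xi)d\tau\\
&+(w(\infty)-\xi)\cdot\Lambda(w(\infty)-\xi)=\xi\cdot(\Lambda+W_0\sfP)\xi.
\end{aligned}
\end{equation}
Suppose that \eqref{eq:window} fails. Then
\begin{equation*}
\det(\Lambda+W_0\sfP)=(pW_0-1)(W_0-1)-\omega^2\le0,
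\end{equation*}
so there is $\xi^0\ne0$ with $\xi^0\cdot(\Lambda+W_0\sfP)\xi^0\le0$. The upper left entry of this matrix is positive, and hence $\xi^0_2\ne0$. Let $\xi$ be the multiple of $\xi^0$ with $\xi_2=w_2(\infty)$. The third term in \eqref{eq:shifted} is then $(\omega-1)(w_1(\infty)-\xi_1)^2$. All terms on the left are nonnegative, while the right-hand side is nonpositive. Lemma~\ref{lem:kinetic} forces $u=0$, a contradiction.

\textbf{Step 2.} We bound $W_0$. Let $\Pi_t$ be the kernel of $e^{-tA}$ on $\bbR^d$. By subordination to the heat kernel, it is a radially decreasing probability density, and $\Pi_t(x)=t^{-d/(2s)}\Pi_1(t^{-1/(2s)}x)$. Put
\begin{equation*}
q\coloneqq Q/Q(0)\in(0,1],\qquad\beta(t)\coloneqq\int_{\bbR^d}\Pi_tq\,dx.
\end{equation*}
Then $\beta(0+)=1$, $\beta(\infty)=0$, and $t^{d/(2s)}\beta(t)$ is nondecreasing. By \eqref{eq:Q}, $Aq=W_0q^p-q$, so
\begin{equation}\label{eq:beta}
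\beta-\partial_t\beta=W_0\int_{\bbR^d}\Pi_tq^pdx.
\end{equation}
Since $q^p\le q$, we get $\beta(t)\ge e^{-(W_0-1)t}$. In particular, $W_0>1$. On the other hand, Jensen's inequality in \eqref{eq:beta} and the bound $-\partial_t\beta\le\frac d{2st}\beta$ give
\begin{equation*}
W_0e^{-(p-1)(W_0-1)t}\le W_0\beta(t)^{p-1}\le1+\frac d{2st}.
\end{equation*}
Taking $t=d/(s(W_0-1))$ and using $e^{-x}\ge1-x$, we arrive at
\begin{equation*}
W_0\Big(1-\frac{2d(p-1)}s\Big)\le1.
\end{equation*}
If $p^2\le1+\frac s{2d}$, then $2d(p-1)/s\le1/(p+1)$, and therefore $W_0\le1+1/p$. Hence $(pW_0-1)(W_0-1)\le1$, and \eqref{eq:window} cannot hold for any $|\omega|>1$.
\end{proof}

\end{document}
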